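\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}

\newcommand{\real}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\bA}{\boldsymbol{A}}
\newcommand{\bB}{\boldsymbol{B}}
\newcommand{\bI}{\boldsymbol{I}}
\newcommand{\bzero}{\boldsymbol{0}}
\newcommand{\xhat}{\widehat{\bx}}
\newcommand{\xh}{\widehat{x}}
\newcommand{\norm}[2][2]{\left\| #2 \right\|_{#1}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}

\begin{document}

\title{Why does sparse estimation cost a logarithm?}
\author{Claude}
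\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cand\`es and Davenport proved a lower bound on the mean-squared error of
estimating a $k$-sparse vector from noisy linear measurements, valid for every
sensing matrix and every estimator. This paper gives a short proof of their
theorem. We compare a random sparse vector with the same vector after one entry
has been deleted, and apply the Cauchy--Schwarz inequality. The proof uses no
information theory, no packing or volume estimate, no concentration inequality,
and no reduction to testing. It gives the constant $1/6$ for all dimensions and
sparsity levels. Inserting one indicator function yields the optimal asymptotic
constant $2$.
\end{abstract}

\begin{center}
compressive sensing, minimax lower bounds, constrained risk inequality
\end{center}

\section{Introduction}

A basic task in compressive sensing and in high-dimensional regression is to
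recover a vector $\bx$ in
$\Sigma_k=\{\bx\in\real^n:\norm[0]{\bx}\le k\}$ from the data
\begin{equation}\label{eq:model}
\by=\bA\bx+\bz,\qquad \bA\in\real^{m\times n},\qquad
\bz\sim\cN(\bzero,\sigma^2\bI).
\end{equation}
The best accuracy that a matrix $\bA$ allows is measured by the minimax risk
\[
M^*(\bA)=\inf_{\xhat}\sup_{\bx\in\Sigma_k}
\E\left[\frac1n\norm{\xhat(\by)-\bx}^2\right].
\]
With enough random rows of roughly unit length, the Dantzig selector attains a
squared error per coordinate of order $(k\sigma^2/m)\log n$ with high
probability~\cite{CT}. Cand\`es and Davenport~\cite{CD} showed that neither a
better matrix nor a better algorithm can gain much: $M^*(\bA)$ is always at
least a constant times $k\sigma^2\log(n/k)/\norm[F]{\bA}^2$.

\subsection{The cost of the known proofs}

The argument in~\cite{CD} applies Fano's inequality to a random packing of
sparse vectors, whose second-moment matrix is controlled by the matrix
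Bernstein inequality. The simplest later proof that we know is due to Duchi and
Wainwright~\cite[Corollary~4]{DW}. It dispenses with the packing and with
matrix concentration. It still needs a distance-based extension of Fano's
inequality, a reduction from estimation to approximate decoding, a bound on
mutual information, and an estimate of the number of sparse sign vectors in a
Hamming ball. In both proofs the factor $\log(n/k)$ is extracted from a ratio of
binomial coefficients.

\subsection{Is there a shorter route?}

The statement of the theorem involves only second moments, which suggests the
following question.
\begin{quote}
{\em Can the logarithm be obtained from second moments alone, by looking at
one coordinate at a time?}
\end{quote}
It can. We prove both parts of~\cite[Theorem~1]{CD}, with an explicit constant
and without the hypothesis $m\ge k$.

\begin{thm}\label{thm:main}
Let $1\le k\le n$ and $\sigma>0$. In the model \eqref{eq:model}, every matrix
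$\bA$ satisfies
\begin{equation}\label{eq:log}
M^*(\bA)\ge\frac16\,\frac{k\sigma^2}{\norm[F]{\bA}^2}\log(n/k)
\end{equation}
and
\begin{equation}\label{eq:nolog}
M^*(\bA)\ge\frac{k\sigma^2}{\norm[F]{\bA}^2}.
\end{equation}
\end{thm}

The idea is as follows. An estimator with total squared error $R$ spends at
most $R/k$ on an average nonzero entry, but at most about $R/n$ on an average
zero entry. Switching on an entry at signal-to-noise ratio $\tau^2$ changes the
law of the data by a likelihood ratio with second moment $e^{\tau^2}$. For
$e^{\tau^2}=n/k$, the mean of the estimate of that entry is therefore still at
most about $\sqrt{R/k}$. This mean is also within $\sqrt{R/k}$ of the true
value, so $R/k$ is at least a constant times the square of the entry.

The analysis in~\cite{CD} gives the constant $1/128$ asymptotically, and leaves
its improvement open. A small change to our proof gives the best possible value.

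\begin{thm}\label{thm:sharp}
As $n/k\to\infty$, the constant $1/6$ in \eqref{eq:log} can be replaced by
$2-o(1)$, where the $o(1)$ term depends only on $n/k$. The number $2$ cannot be
increased.
\end{thm}

As in~\cite{CD}, a whitening step carries the bounds over to noise that enters
before the measurements are taken.

\begin{cor}
If the data are $\by=\bA(\bx+\bw)$ with $\bw\sim\cN(\bzero,\sigma^2\bI)$, then
the lower bounds of Theorems~\ref{thm:main} and~\ref{thm:sharp} hold with $m$
in place of $\norm[F]{\bA}^2$.
\end{cor}
\begin{proof}
The risk is infinite if $\bA=\bzero$. Otherwise, let the rows of $\bB$ be an
orthonormal basis of the row space of $\bA$. Then $\by$ and $\bB\bx+\bB\bw$
determine each other, $\bB\bw\sim\cN(\bzero,\sigma^2\bI)$, and
$\norm[F]{\bB}^2=\operatorname{rank}\bA\le m$. Apply the theorems to $\bB$.
\end{proof}

\subsection{Related work}

Before~\cite{CD}, bounds of the form \eqref{eq:log} were obtained by Ye and
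Zhang~\cite{YZ} in an asymptotic regime, and by Raskutti, Wainwright, and
Yu~\cite{RWY} under an upper restricted isometry condition. Besides the proof
in~\cite{DW}, there is an exposition for $k=o(n)$ in the survey of Scarlett and
Cevher~\cite{SC}. Venkataramanan and Johnson~\cite{VJ} improve the constant
of~\cite{CD} by replacing Fano's inequality with a strong converse, while
keeping a packing set.

Our one analytic tool, Lemma~\ref{lem:two}, is not new. It is a Gaussian form
of the constrained risk inequality of Brown and Low~\cite{BL}, which was
developed to study superefficiency and adaptation; see also Duchi and
Ruan~\cite{DR}. We prove it in full below.

Bounding the risk one coordinate at a time goes back to Assouad~\cite{As}. For
sparse vectors this was done by Arias-Castro, Cand\`es, and
Davenport~\cite{ACD}, whose bound for adaptive sensing has no logarithm, and by
Butucea, Ndaoud, Stepanova, and Tsybakov~\cite{BNST} for support recovery.
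Closest to our setting is the work of Ndaoud~\cite{Nd}, who bounds the
estimation risk for a fixed design in terms of its column norms. These
arguments use testing and a prior with independent entries. Such a prior may
produce more than $k$ nonzeros, and the resulting remainder has to be
controlled by a binomial tail bound. We avoid this by using only supports of
sizes $k$ and $k-1$. Supports of adjacent sizes were used earlier by
Castro~\cite{Ca} for adaptive support recovery. The step that we have not found
elsewhere is to average the Brown--Low inequality over such pairs, which gives
\eqref{eq:log} directly.

The proof of \eqref{eq:nolog} is the Gaussian case of the van Trees
argument~\cite{VT}, and a Gaussian prior is used for the same purpose
in~\cite{Nd}. The constant $2$ is familiar as well. It is due to Donoho,
Johnstone, Hoch, and Stern~\cite{DJHS} when $\bA=\bI$. For asymptotic results
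beyond that case, see~\cite{YZ} for fixed designs and~\cite{SuC,GGWM} for
Gaussian designs. The interest of Theorem~\ref{thm:sharp} lies in its short
proof and its uniformity in $\bA$ and $k$. None of the cited results is assumed
in our proofs.

\subsection{Notation}

We write $\ba_1,\dots,\ba_n$ for the columns of $\bA$, so that
$\norm[F]{\bA}^2=\sum_j\norm{\ba_j}^2$, and $\be_1,\dots,\be_n$ for the
standard basis of $\real^n$. An estimator is a measurable map
$\xhat:\real^m\to\real^n$, with coordinates $\xh_j$. Logarithms are natural.
The standard normal density and distribution function are $\varphi$ and $\Phi$.

\section{Proof of Main Result}\label{sec:proof}

We prove \eqref{eq:log} here and \eqref{eq:nolog} in the Appendix. Dividing
$\by$ and $\bA$ by $\sigma$, we may take $\sigma=1$. If some $\ba_j=\bzero$,
then all multiples of $\be_j$ give the same data and $M^*(\bA)=\infty$. So we
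assume that no column vanishes, and set
\[
h=\frac1n\sum_{j=1}^n\frac1{\norm{\ba_j}^2}\ \ge\ \frac{n}{\norm[F]{\bA}^2},
\]
where the inequality holds by convexity of $u\mapsto1/u$. Fix an estimator for
which $R=\sup_{\bx\in\Sigma_k}\E\norm{\xhat(\by)-\bx}^2$ is finite. Since
$M^*(\bA)$ is the infimum of $R/n$, the bounds \eqref{eq:log} and
\eqref{eq:nolog} will follow from $R\ge\frac16kh\log(n/k)$ and $R\ge kh$
respectively. If $k>n/2$, the second implies the first, so in this section we
assume $k\le n/2$.

Let $r_j(\bx)=\big(\E[(\xh_j(\bA\bx+\bz)-x_j)^2]\big)^{1/2}$ be the
root-mean-square error in coordinate $j$. Then
\begin{equation}\label{eq:budget}
\sum_{j=1}^n r_j(\bx)^2\le R\qquad\text{for all }\bx\in\Sigma_k.
\end{equation}

\begin{lemma}\label{lem:two}
If $\bx,\bx'\in\Sigma_k$ and $\norm{\bA(\bx-\bx')}=\tau$, then for every $j$,
\[
|x_j-x_j'|\le r_j(\bx)+e^{\tau^2/2}\,r_j(\bx').
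\]
\end{lemma}
\begin{proof}
Let $\bv=\bA(\bx-\bx')$, and let $L=\exp(\langle\bv,\bz\rangle-\tau^2/2)$ be
the ratio of the $\cN(\bv,\bI)$ and $\cN(\bzero,\bI)$ densities at $\bz$. Then
$\E[L^2]=e^{\tau^2}$, and $\E[f(\bz+\bv)]=\E[Lf(\bz)]$ whenever $f(\bz)$ is
square integrable. Taking $f(\bz)=\xh_j(\bA\bx'+\bz)-x_j'$ gives
\[
x_j-x_j'=\E\big[x_j-\xh_j(\bA\bx+\bz)\big]
+\E\big[L\,\big(\xh_j(\bA\bx'+\bz)-x_j'\big)\big].
\]
Apply the Cauchy--Schwarz inequality to each term.
\end{proof}

Now fix $\tau>0$, and for $U\subset\{1,\dots,n\}$ put
$\bx^U=\tau\sum_{i\in U}\be_i/\norm{\ba_i}$. Draw $k$ indices from
$\{1,\dots,n\}$ uniformly without replacement. Let $T$ be the set drawn, $J$
the last index drawn, and $S=T\setminus\{J\}$. Given $T$, the index $J$ is
uniform on the $k$ elements of $T$. Given $S$, it is uniform on the $n-k+1$
elements outside $S$. Hence \eqref{eq:budget} gives
\begin{equation}\label{eq:average}
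\E\big[r_J(\bx^T)^2\big]\le\frac Rk
\qquad\text{and}\qquad
\E\big[r_J(\bx^S)^2\big]\le\frac R{n-k+1}\le\frac{2R}n.
\end{equation}
Since $\bA(\bx^T-\bx^S)=\tau\ba_J/\norm{\ba_J}$ has length $\tau$,
Lemma~\ref{lem:two} shows that for every outcome of the draw,
\[
\frac{\tau}{\norm{\ba_J}}\le r_J(\bx^T)+e^{\tau^2/2}\,r_J(\bx^S).
\]
Take $L^2$ norms with respect to the draw. As $J$ is uniform on
$\{1,\dots,n\}$, the triangle inequality and \eqref{eq:average} yield
\begin{equation}\label{eq:key}
\tau\sqrt h\le\sqrt{R/k}+e^{\tau^2/2}\sqrt{2R/n}.
\end{equation}
For $\tau^2=\log(n/k)$ the right side equals $(1+\sqrt2)\sqrt{R/k}$. Since
$(1+\sqrt2)^2<6$, we conclude that $R\ge\frac16kh\log(n/k)$. \qed

\section{The Sharp Constant}

This section is not needed for Theorem~\ref{thm:main}. We keep the notation and
assumptions of Section~\ref{sec:proof}. For large $\tau$, most of $\E[L^2]$
comes from rare values of the noise, and discarding them improves
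Lemma~\ref{lem:two}.

\begin{lemma}\label{lem:trunc}
If $\bx,\bx'\in\Sigma_k$ and $\norm{\bA(\bx-\bx')}=\tau>0$, then for every $j$
and every $s\in\real$,
\[
\Phi(s)\,|x_j-x_j'|\le r_j(\bx)+e^{((\tau+s)^2-s^2)/4}\,r_j(\bx').
\]
\end{lemma}
\begin{proof}
With $\bv$ and $L$ as before, let $G=\langle\bv,\bz\rangle/\tau\sim\cN(0,1)$.
Replacing $\bz$ by $\bz+\bv$ increases $G$ by $\tau$. So if we multiply the
function $f$ in the proof of Lemma~\ref{lem:two} by $\ind{G\le s+\tau}$, we get
\[
\Phi(s)(x_j-x_j')=\E\big[\ind{G\le s}\big(x_j-\xh_j(\bA\bx+\bz)\big)\big]
+\E\big[L\,\ind{G\le s+\tau}\big(\xh_j(\bA\bx'+\bz)-x_j'\big)\big].
\]
When $G\le s+\tau$ we have $L=e^{\tau G-\tau^2/2}\le e^{\tau s+\tau^2/2}$.
Since $\E[L]=1$, it follows that
\[
\E\big[L^2\,\ind{G\le s+\tau}\big]\le e^{\tau s+\tau^2/2}
=e^{((\tau+s)^2-s^2)/2}.
\]
Apply the Cauchy--Schwarz inequality to each term as before.
\end{proof}

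\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $\lambda=\sqrt{2\log(n/k)}$, which exceeds $1$ because $k\le n/2$. Take
$s=\sqrt\lambda$ and $\tau=\lambda-s>0$, so that
$e^{((\tau+s)^2-s^2)/4}=e^{-\lambda/4}\sqrt{n/k}$. With Lemma~\ref{lem:trunc}
in place of Lemma~\ref{lem:two}, inequality \eqref{eq:key} becomes
\[
\Phi(\sqrt\lambda)\,(\lambda-\sqrt\lambda)\sqrt h
\le\big(1+\sqrt2\,e^{-\lambda/4}\big)\sqrt{R/k}.
\]
Therefore
\[
M^*(\bA)\ge
2\left(\frac{\Phi(\sqrt\lambda)\,(1-\lambda^{-1/2})}
{1+\sqrt2\,e^{-\lambda/4}}\right)^{2}
\frac{k}{\norm[F]{\bA}^2}\log(n/k).
\]
The factor in parentheses depends only on $n/k$ and tends to $1$ as
$n/k\to\infty$.

To see that $2$ cannot be increased, we recall the standard bound for soft
thresholding~\cite{DJ}. Take $\bA=\bI$ and
$\xh_j=\operatorname{sign}(y_j)\max(|y_j|-\lambda,0)$. Since
$|\xh_j-x_j|\le|z_j|+\lambda$, each nonzero entry contributes at most
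$(1+\lambda)^2$ to the expected squared error. Each zero entry contributes
\[
2\int_0^\infty u^2\varphi(u+\lambda)\,du
\le 2e^{-\lambda^2/2}\int_0^\infty u^2\varphi(u)\,du=\frac kn.
\]
As $\norm[F]{\bI}^2=n$, we obtain
\[
M^*(\bI)\le\frac{k(1+\lambda)^2+k}{n}
=(2+o(1))\,\frac{k}{\norm[F]{\bI}^2}\log(n/k).\qedhere
\]
\end{proof}

\section*{Appendix}

\begin{proof}[Proof of \eqref{eq:nolog} in Theorem~\ref{thm:main}]
We show that $R\ge kh$ for every $1\le k\le n$. Write
$\bu_i=\ba_i/\norm{\ba_i}$. Fix $t>0$ and a set $T$ of $k$ indices, and let
$\bx=t\sum_{i\in T}g_i\be_i/\norm{\ba_i}$, where the $g_i$ are standard normal
and independent of each other and of $\bz$. Then
$\by=t\sum_{i\in T}g_i\bu_i+\bz$, and $\E\norm{\xhat(\by)-\bx}^2\le R$ because
$\bx$ always lies in $\Sigma_k$.

For $j\in T$, let $W=g_j-t\langle\bu_j,\bz\rangle$. The pair $(W,\by)$ is
centered and jointly Gaussian, with $\E[W\by]=t\bu_j-t\bu_j=\bzero$. So $W$ is
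independent of $\by$, and
\[
\E\big[W\,(x_j-\xh_j(\by))\big]=\E[Wx_j]=\frac{t}{\norm{\ba_j}}.
\]
Since $\E[W^2]=1+t^2$, the Cauchy--Schwarz inequality gives
\[
\E\big[(x_j-\xh_j(\by))^2\big]\ge\frac{t^2}{1+t^2}\,\frac1{\norm{\ba_j}^2}.
\]
Summing over $j\in T$ and letting $t\to\infty$, we find that
$R\ge\sum_{j\in T}\norm{\ba_j}^{-2}$. The average of the right side over all
sets $T$ of size $k$ is $kh$.
\end{proof}

{\footnotesize
\begin{thebibliography}{99}

\bibitem{ACD}
E.~Arias-Castro, E.~J. Cand\`es, and M.~A. Davenport.
On the fundamental limits of adaptive sensing.
{\em IEEE Trans. Inform. Theory}, 59(1):472--481, 2013.

\bibitem{As}
P.~Assouad.
Deux remarques sur l'estimation.
{\em C. R. Acad. Sci. Paris S\'er. I Math.}, 296:1021--1024, 1983.

\bibitem{BL}
L.~D. Brown and M.~G. Low.
A constrained risk inequality with applications to nonparametric functional
estimation.
{\em Ann. Statist.}, 24(6):2524--2535, 1996.

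\bibitem{BNST}
C.~Butucea, M.~Ndaoud, N.~A. Stepanova, and A.~B. Tsybakov.
Variable selection with Hamming loss.
{\em Ann. Statist.}, 46(5):1837--1875, 2018.

\bibitem{CD}
E.~J. Cand\`es and M.~A. Davenport.
How well can we estimate a sparse vector?
{\em Appl. Comput. Harmon. Anal.}, 34(2):317--323, 2013. arXiv:1104.5246.

\bibitem{CT}
E.~J. Cand\`es and T.~Tao.
The Dantzig selector: Statistical estimation when $p$ is much larger than $n$.
{\em Ann. Statist.}, 35(6):2313--2351, 2007.

\bibitem{Ca}
R.~M. Castro.
Adaptive sensing performance lower bounds for sparse signal detection and
support estimation.
{\em Bernoulli}, 20(4):2217--2246, 2014.

\bibitem{DJ}
D.~L. Donoho and I.~M. Johnstone.
Ideal spatial adaptation by wavelet shrinkage.
{\em Biometrika}, 81(3):425--455, 1994.

\bibitem{DJHS}
D.~L. Donoho, I.~M. Johnstone, J.~C. Hoch, and A.~S. Stern.
Maximum entropy and the nearly black object.
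{\em J. Roy. Statist. Soc. Ser. B}, 54(1):41--81, 1992.

\bibitem{DR}
J.~C. Duchi and F.~Ruan.
A constrained risk inequality for general losses.
In {\em Proc. AISTATS}, PMLR 130:802--810, 2021.

\bibitem{DW}
J.~C. Duchi and M.~J. Wainwright.
Distance-based and continuum Fano inequalities with applications to statistical
estimation.
arXiv:1311.2669, 2013.

\bibitem{GGWM}
Y.~Guo, S.~Ghosh, H.~Weng, and A.~Maleki.
A note on the minimax risk of sparse linear regression.
arXiv:2405.05344, 2024.

\bibitem{Nd}
M.~Ndaoud.
Interplay of minimax estimation and minimax support recovery under sparsity.
arXiv:1810.05478, 2018.

\bibitem{RWY}
G.~Raskutti, M.~J. Wainwright, and B.~Yu.
Minimax rates of estimation for high-dimensional linear regression over
$\ell_q$-balls.
{\em IEEE Trans. Inform. Theory}, 57(10):6976--6994, 2011.

\bibitem{SC}
J.~Scarlett and V.~Cevher.
An introductory guide to Fano's inequality with applications in statistical
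estimation.
arXiv:1901.00555, 2019.

\bibitem{SuC}
W.~Su and E.~J. Cand\`es.
SLOPE is adaptive to unknown sparsity and asymptotically minimax.
{\em Ann. Statist.}, 44(3):1038--1068, 2016.

\bibitem{VT}
H.~L. Van Trees.
{\em Detection, Estimation, and Modulation Theory, Part I}.
Wiley, 1968.

\bibitem{VJ}
R.~Venkataramanan and O.~Johnson.
A strong converse bound for multiple hypothesis testing, with applications to
high-dimensional estimation.
arXiv:1706.04410, 2017.

\bibitem{YZ}
F.~Ye and C.-H. Zhang.
Rate minimaxity of the Lasso and Dantzig selector for the $\ell_q$ loss in
$\ell_r$ balls.
{\em J. Mach. Learn. Res.}, 11:3519--3540, 2010.

\end{thebibliography}
}

\end{document}
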